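\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amssymb}

\title[Robin nodal sets of convex domains]{The nodal set of the second Robin eigenfunction of a convex domain cannot be closed in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\begin{abstract}
We prove Payne's nodal conjecture for the Robin Laplacian on all bounded convex domains of sufficiently high dimension, for every value of the boundary parameter: each second eigenfunction takes both signs on the boundary. The same holds in every dimension once the ratio of diameter to inradius exceeds an absolute constant. We deduce that the convex counterexamples, if there are any, lie in a compact family of dimensions, shapes and parameters. Since Robin ground states need not be log-concave, the proof differs from the recent one for the Dirichlet problem. It rests on a dimension-free comparison of Robin and Dirichlet energies and on a transport inequality for Dirichlet ground states.
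\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For a bounded Lipschitz domain $\Omega\subset\R^N$, $N\ge2$, we write $\lambda_1(\Omega)<\lambda_2(\Omega)\le\ldots$ for the eigenvalues of the Dirichlet Laplacian and $\mu_1(\Omega,\beta)<\mu_2(\Omega,\beta)\le\ldots$ for those of the Robin problem
\begin{equation}
\label{eq:robin}
\begin{aligned}
-\Delta u&=\mu u\quad&&\text{in }\Omega,\\
\partial_\nu u+\beta u&=0&&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
where $\nu$ is the outer unit normal and $\beta\in\R$ is constant. Let $\psi$ be a real eigenfunction for $\mu_2(\Omega,\beta)$, with nodal set $\mathcal N=\overline{\{x\in\Omega:\psi(x)=0\}}$. The question is whether
\begin{equation}
\label{eq:payne}
\mathcal N\cap\partial\Omega\ne\emptyset .
\end{equation}

For the second Dirichlet eigenfunction this is Payne's conjecture \cite{payne}. It is false in general \cite{fournais,fl,hhn}. It was proved for convex planar domains by Melas \cite{melas} and Alessandrini \cite{alessandrini}, and for sufficiently elongated convex domains in $\R^N$ by Jerison \cite{jerison}. Two very recent preprints settle the main remaining cases: Chen, Long and Zhang \cite{clz} treat simply connected planar domains, and Sun \cite{sun} treats convex domains in every dimension.

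The Robin problem was taken up by Kennedy \cite{kennedy}. He observed that \eqref{eq:payne} holds on a fixed domain when $\beta$ is small, and for each $\beta>0$ he constructed a multiply connected planar domain on which it fails. On convex domains, then, \eqref{eq:payne} holds at the two ends $\beta=0$ and $\beta=\infty$, but for unrelated reasons. The first is the inequality $\mu_2(\Omega,\beta)<\lambda_1(\Omega)$, which is lost as $\beta$ grows. The second is the log-concavity of the ground state, which is false for Robin conditions, even on polygons \cite{ach}. We know of no earlier result which covers all convex domains and all $\beta>0$ in any dimension $N\ge3$. Our main theorem does so in all but finitely many dimensions.

\begin{theorem}
\label{th:main}
There is an absolute constant $M$ with the following property. Let $N\ge2$, and let $\Omega\subset\R^N$ be a bounded convex domain with
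\begin{equation}
\label{eq:hyp}
\lambda_1(\Omega)(\diam\Omega)^2\ge M .
\end{equation}
Then for every $\beta\in\R$, every eigenfunction for $\mu_2(\Omega,\beta)$ takes both signs on $\partial\Omega$, and \eqref{eq:payne} holds. In particular this is true for all bounded convex domains if $N\ge2\sqrt M$.
\end{theorem}

\begin{remark}
(i) Taking both signs means that the trace is neither nonnegative nor nonpositive. This implies \eqref{eq:payne}, since otherwise $\psi$ would have one sign in a connected shell along $\partial\Omega$. We assume neither smoothness of $\partial\Omega$ nor simplicity of $\mu_2$.

(ii) Let $r(\Omega)$ be the inradius. By \eqref{eq:basic} below, the left side of \eqref{eq:hyp} is at least $N^2/4$ and at least $(\diam\Omega)^2/(4r(\Omega)^2)$. The first bound gives the last sentence of the theorem. The second gives a Robin counterpart of Jerison's theorem, with a threshold independent of both $\beta$ and $N$.
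\end{remark}

Combining Theorem~\ref{th:main} with an estimate from \cite{sun}, we can also restrict the parameter in the cases that remain.

\begin{theorem}
\label{th:compact}
There is an absolute constant $M'$ such that, if $\Omega\subset\R^N$ is a bounded convex domain and some eigenfunction for $\mu_2(\Omega,\beta)$ does not take both signs on $\partial\Omega$, then
\[
N\le M',\qquad \diam\Omega\le M'r(\Omega),\qquad 1/M'\le\beta\diam\Omega\le M' .
\]
\end{theorem}

Up to similarity this is a compact family. We have not computed $M$ or $M'$, and our method does not decide what happens inside the family. Thus the following statement is not proved here in full.

\begin{conjecture}
Theorem~\ref{th:main} holds without the assumption \eqref{eq:hyp}.
\end{conjecture}

Let us describe the proof of Theorem~\ref{th:main}. Suppose that $\psi\ge0$ on $\partial\Omega$. Then $\psi^-$ is a Dirichlet eigenfunction of $\{\psi<0\}$, and Rellich's dilation argument shows that it has a substantial flux through the boundary of this set. All of that flux must be matched by $\psi^+$. When the spectral gap is small, however, $\psi^+$ is negligible near most of the mass of $\psi^-$, and we reach a contradiction.

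There are two obstacles. First, $\psi^+$ might be concentrated in a thin layer along $\partial\Omega$. We show that $\beta>\frac{21}{20}\sqrt{\lambda_1(\Omega)}$ in any counterexample satisfying \eqref{eq:hyp}, and that this excludes such concentration. Second, $\psi^+$ might be enormously larger than $\psi^-$. In a fixed dimension the two can be compared locally by Harnack's inequality, as in \cite[Section~5]{kennedy}, but we need a bound which is polynomial in $N$. It comes from the next theorem, which does not involve the Robin condition. Here $\varphi_\Omega>0$ is the $L^2$-normalised first Dirichlet eigenfunction and $\|\cdot\|$ is the $L^2$-norm.

\begin{theorem}
\label{th:overlap}
For each $A\ge1$ there is $C>0$, depending only on $A$, with the following property. Let $\Omega\subset K\subset\R^N$ be bounded convex domains, and let $0\le y\in H^1_0(\Omega)$ satisfy
\[
\|\nabla y\|^2\le\bigl(\lambda_1(K)+A(\lambda_2(K)-\lambda_1(K))\bigr)\|y\|^2 .
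\]
Then $\int_\Omega y\varphi_\Omega\,dx\ge N^{-C}\|y\|$.
\end{theorem}

Its proof combines the theorems of Brascamp and Lieb \cite{bl} with optimal transport \cite{mccann,ov}. The passage from a transport estimate to an energy estimate under a convexity assumption is in the spirit of \cite{milman,ov}.

Section~\ref{sec:prelim} collects facts about Dirichlet ground states. In Section~\ref{sec:main} we prove Theorem~\ref{th:main}, assuming Theorem~\ref{th:overlap} and the estimates for the Robin form stated in Theorem~\ref{th:robin}. These two results are proved in Sections~\ref{sec:overlap} and~\ref{sec:robin}. Section~\ref{sec:compact} contains the proof of Theorem~\ref{th:compact}.

\section{Basic properties of the Dirichlet ground state}
\label{sec:prelim}

Unless we say otherwise, $c$ and $C$ denote positive absolute constants. In particular they do not depend on $N$. Functions in $H^1_0$ are extended by zero, $B_s$ is the open ball of radius $s$ about the origin, and $G_s=G+B_s$.

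Let $G\subset\R^N$ be a bounded convex domain, and put
\[
m_G=\varphi_G^2\,dx,\qquad\Gamma(G)=\lambda_2(G)-\lambda_1(G),\qquad R(G)^2=\int|x-b|^2\,dm_G,
\]
where $b$ is the barycentre of $m_G$. By \cite{bl}, $\varphi_G$ is log-concave and $s\mapsto\lambda_1(G_s)$ is convex. For $y=f\varphi_G\in H^1_0(G)$ we have the ground state representation
\begin{equation}
\label{eq:gs}
\E_G(y):=\|\nabla y\|^2-\lambda_1(G)\|y\|^2=\|\nabla y-y\nabla\log\varphi_G\|^2=\int|\nabla f|^2\,dm_G .
\end{equation}
Thus $m_G$ satisfies the Poincar\'e inequality with constant $1/\Gamma(G)$. This inequality for the coordinate functions, Heisenberg's inequality for $\varphi_G$, and Hardy's inequality for convex domains give, respectively,
\begin{equation}
\label{eq:basic}
\Gamma R^2\le N,\qquad N\le2R\sqrt{\lambda_1},\qquad\lambda_1\ge\frac1{4r^2}.
\end{equation}
Consequently
\begin{equation}
\label{eq:basic2}
\Gamma R\le2\sqrt{\lambda_1},\qquad N\Gamma\le4\lambda_1,\qquad\lambda_2\le3\lambda_1 .
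\end{equation}
The Poincar\'e inequality also gives exponential concentration \cite[Section~4.4]{bgl}:
\begin{equation}
\label{eq:conc}
m_G\{|x-b|>R+a\}\le Ce^{-ca\sqrt\Gamma}\qquad(a>0).
\end{equation}

We write $y_\tau(x)=e^{-N\tau/2}y(e^{-\tau}x)$ for the dilates of a function $y$. A function of low energy changes little under dilation.

\begin{lemma}
\label{lem:dilate}
Suppose $0\in\overline G$, $\lambda_1(G)\le1$ and $0<\varepsilon\le1$. If $y\in H^1_0(G)$, $\|y\|=1$ and $\E_G(y)\le\varepsilon$, then
\[
\int|y\nabla y_\varepsilon-y_\varepsilon\nabla y|\le4\sqrt\varepsilon,\qquad
\int yy_\varepsilon\ge1-4\varepsilon^{3/2}\bigl\||x|y\bigr\| .
\]
\end{lemma}

\begin{proof}
Let $G'=e^\varepsilon G$ and $a=\nabla\log\varphi_{G'}$. For $0\le\tau\le\varepsilon$ we have $y_\tau\in H^1_0(G')$ and $\E_{G'}(y_\tau)\le3\varepsilon$. Moreover
\begin{gather*}
y\nabla y_\tau-y_\tau\nabla y=y(\nabla y_\tau-y_\tau a)-y_\tau(\nabla y-ya),\\
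\frac{d}{d\tau}\int yy_\tau=-\frac12\int x\cdot(y\nabla y_\tau-y_\tau\nabla y).
\end{gather*}
Both claims follow from \eqref{eq:gs} and the Cauchy--Schwarz inequality, since $\||x|y_\tau\|\le e\||x|y\|$.
\end{proof}

\begin{lemma}
\label{lem:diam}
We have $\sqrt{\lambda_1(G)}\diam G\le C\bigl(\sqrt{\lambda_1(G)}\,R(G)\bigr)^3$.
\end{lemma}

\begin{proof}
Scale so that $\lambda_1=1$; then $R\ge1$. Let $D=\diam G$, and place the origin in $\overline G$ so that $|b|\ge D/2$. We may assume that $\varepsilon=40R/D\le1$. The balls of radius $4R$ about $b$ and $4e^\varepsilon R$ about $e^\varepsilon b$ are disjoint. They carry at least $15/16$ of the mass of $\varphi_G^2$ and of $(\varphi_G)_\varepsilon^2$, respectively, so $\int\varphi_G(\varphi_G)_\varepsilon\le1/2$. Lemma~\ref{lem:dilate} now gives $1/2\le4\varepsilon^{3/2}D$, which is the claim.
\end{proof}

Put $V=-2\log\varphi_G$. The operators $P_tf=e^{\lambda_1t}\varphi_G^{-1}e^{t\Delta}(\varphi_Gf)$, where $\Delta$ is the Dirichlet Laplacian of $G$, form a symmetric Markov semigroup on $L^2(m_G)$. The associated diffusion $dX=\sqrt2\,dB-\nabla V(X)\,dt$ never leaves $G$. Since $V$ is convex, Wang's Harnack inequality \cite{wang} holds:
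\begin{equation}
\label{eq:wang}
(P_tf(x))^p\le P_t(f^p)(x')\exp\Bigl(\frac{p|x-x'|^2}{4(p-1)t}\Bigr)\qquad(f\ge0,\ p>1).
\end{equation}
The singularity of $V$ at $\partial G$ does not affect the coupling proof of \cite{atw}. One runs two copies from $x$ and $x'$ with the same noise, and gives the first an extra drift of size $|x-x'|/t$ towards the second. By convexity they meet by time $t$, and Girsanov's theorem and H\"older's inequality give \eqref{eq:wang}.

\begin{lemma}
\label{lem:semigroup}
Let $E\subset G$ have positive measure, let $g=P_t1_E$, and let $y\in H^1_0(G)$.
\begin{itemize}
\item[(i)] The function $\sqrt{-\log g}$ is Lipschitz with constant $1/(2\sqrt t)$.
\item[(ii)] If $y=0$ on $E$, then $\int y^2g\le2t\E_G(y)$.
\item[(iii)] If $y=0$ outside $E\cap\{g\le e^{-a}\}$, then $a\|y\|^2\le t\E_G(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), take $f=1_E$ in \eqref{eq:wang} and optimise in $p$. Now let $f=y/\varphi_G$, with $\|y\|=1$, and let $X_0$ have law $m_G$. In case (ii),
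\[
\int y^2g\le\mathbb E\bigl(f(X_0)-f(X_t)\bigr)^2=2\int f(f-P_tf)\,dm_G\le2t\E_G(y).
\]
In case (iii), Jensen's inequality for the spectral measure of $f$ and the symmetry of $(X_0,X_t)$ give
\[
e^{-t\E_G(y)}\le\mathbb E\,f(X_0)f(X_t)\le\mathbb E\,f(X_0)^21_E(X_t)\le e^{-a}.\qedhere
\]
\end{proof}

Finally we record a form of Kato's inequality. If $u\in H^1(G)$ solves $-\Delta u=\lambda u$ and $u^+\in H^1_0(G)$, then
\begin{equation}
\label{eq:kato}
\int\nabla u^+\cdot\nabla z\le\lambda\int u^+z\qquad(0\le z\in H^1(G)).
\end{equation}
For smooth $z$ this follows by testing the equation with $z\min\{u^+/\delta,1\}$ and letting $\delta\to0$. The general case follows by density.

\section{The weight and proof of Theorem~\ref{th:main}}
\label{sec:main}

We write $d(x)=\dist(x,\partial\Omega)$ and
\[
q_\beta(y)=\int_\Omega|\nabla y|^2\,dx+\beta\int_{\partial\Omega}y^2\,d\sigma\qquad(y\in H^1(\Omega)).
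\]
The following estimates for this form will be proved in Section~\ref{sec:robin}.

\begin{theorem}
\label{th:robin}
Let $\Omega\subset\R^N$ be a bounded convex domain with $\lambda_1(\Omega)=1$.
\begin{itemize}
\item[(i)] If $R(\Omega)$ exceeds an absolute constant, then $\mu_2(\Omega,\beta)<1$ for all $\beta\le21/20$.
\item[(ii)] Let $\beta\ge21/20$, $K=\Omega_{1/(2\beta)}$, $\delta=1-\lambda_1(K)$ and $s=1/(100\beta)$. Then $\mu_2(\Omega,\beta)\le\lambda_2(K)$, and for all $y\in H^1(\Omega)$,
\begin{equation}
\label{eq:coercive}
q_\beta(y)\ge(1-C\delta)\|y\|^2+\beta^2\int_{\{d<s\}}y^2 .
\end{equation}
\end{itemize}
\end{theorem}

Suppose now that $\Omega$ satisfies \eqref{eq:hyp}, that $\lambda_1(\Omega)=1$, and that an eigenfunction $\psi$ for $\mu=\mu_2(\Omega,\beta)$ is nonnegative on $\partial\Omega$. We will obtain a contradiction when $M$ is large.

Put $v=\psi^+$ and $w=\psi^-$. Both are nonzero, because $\psi$ is orthogonal to the positive first Robin eigenfunction. We normalise $\|w\|=1$. Since $w\in H^1_0(\Omega)$, $\|\nabla w\|^2=\mu$ and $w$ vanishes on an open set, we have $\mu>1$. By Lemma~\ref{lem:diam} and Theorem~\ref{th:robin}(i), it follows that $\beta>21/20$.

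Let $K$ and $s$ be as in Theorem~\ref{th:robin}(ii), write $\Gamma=\Gamma(K)$, and place the origin at the barycentre of $m_K$. As $r(\Omega)\ge1/2$, the set $K$ lies in a translate of $2\Omega$. Hence
\begin{equation}
\label{eq:window}
\tfrac14\le\lambda_1(K)\le1<\mu\le\lambda_1(K)+\Gamma .
\end{equation}
By \eqref{eq:basic2} and Lemma~\ref{lem:diam},
\begin{equation}
\label{eq:small}
\Gamma\le CM^{-1/6},\qquad R(K)\le2/\Gamma,\qquad N\le4/\Gamma .
\end{equation}
We may therefore take $\Gamma$ smaller than any given absolute constant.

By \eqref{eq:coercive} and \eqref{eq:window}, there is an absolute $C_0\ge1$ such that
\[
\A(y):=q_\beta(y)-\mu\|y\|^2+C_0\Gamma\|y\|^2\ge\beta^2\int_{\{d<s\}}y^2\qquad(y\in H^1(\Omega)).
\]
Let $\eta$ and $\zeta$ be the sine and the cosine of $\frac\pi2\min\{d/s,1\}$. Then
\[
\A(\eta y)+\A(\zeta y)=\A(y)+\frac{\pi^2}{4s^2}\int_{\{d<s\}}y^2\le C\A(y).
\]
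We have $\eta y\in H^1_0(\Omega)$ and $\E_K(\eta y)\le\A(\eta y)$, while $\zeta$ vanishes for $d\ge s$. So
\begin{equation}
\label{eq:split}
\E_K(\eta y)+\|\zeta y\|^2\le C\A(y)\qquad(y\in H^1(\Omega)).
\end{equation}
Also, for Lipschitz $\chi$ and $z\in\{v,w\}$, testing \eqref{eq:robin} with $\chi^2z$ gives
\begin{equation}
\label{eq:agmon}
q_\beta(\chi z)-\mu\|\chi z\|^2=\int z^2|\nabla\chi|^2 .
\end{equation}

\begin{lemma}
\label{lem:mass}
We have $\|v\|\le\Gamma^{-C_1}$ for an absolute constant $C_1$.
\end{lemma}

\begin{proof}
Since $\A(v)=C_0\Gamma\|v\|^2$, inequality \eqref{eq:split} shows that $\|\eta v\|^2\ge\frac12\|v\|^2$ and $\E_K(\eta v)\le C\Gamma\|\eta v\|^2$. Theorem~\ref{th:overlap} then yields $\int v\varphi_\Omega\ge N^{-C}\|v\|$.

Apply \eqref{eq:kato} to $u=\varphi_\Omega$ with $z=v$, and subtract the equality which holds for $z=w$. This gives $\mu\int\psi\varphi_\Omega=\int\nabla\psi\cdot\nabla\varphi_\Omega\le\int\psi\varphi_\Omega$. As $\mu>1$, we get $\int v\varphi_\Omega\le\int w\varphi_\Omega\le1$. Now use \eqref{eq:small}.
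\end{proof}

We next construct a slowly varying weight which retains a fixed part of $w$ and removes almost all of $v$. We use Agmon's method of exponential weights \cite{agmon} at a bounded number of scales. Each scale gains a small power of $\Gamma$, and together they overcome the loss in Lemma~\ref{lem:mass}.

\begin{lemma}
\label{lem:weight}
There is a Lipschitz function $\chi:\R^N\to(0,1]$ such that
\[
|\nabla\log\chi|\le\Gamma^{2/5},\qquad\|\chi v\|\le\Gamma,\qquad\|\chi w\|\ge c,\qquad\bigl\||x|\chi w\bigr\|\le1/\Gamma .
\]
\end{lemma}

\begin{proof}
Let $\theta\in(0,1)$ and $J\in\mathbb N$ be absolute constants, to be chosen in this order; $\Gamma$ is then taken small in terms of them. Let $P_t$ be the semigroup of $K$ and let $E=K\setminus\{\psi<0\}$. For $1\le j\le J$ set
\[
t_j=4^{-j}\Gamma^{-9/10},\qquad g_j=P_{t_j}1_E,\qquad h_j=\sqrt{-\log g_j},
\]
and let $h_*=\bigl(\frac1{20}\log\frac1\Gamma\bigr)^{1/2}$. Using Lemma~\ref{lem:semigroup}(i), extend $h_j$ to $\R^N$ with Lipschitz constant $1/(2\sqrt{t_j})$. Define
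\[
U=\{x\in K\cap B_{3/\Gamma}:\ g_j(x)\le\Gamma^{1/20}\text{ for }1\le j\le J\}.
\]

We first check that $\int_Uw^2\ge1/3$. Since $\E_K(w)\le\Gamma$, Lemma~\ref{lem:trunc} below shows that half the mass of $w^2$ lies in $\{w\le N^C\varphi_K\}$. By \eqref{eq:conc} and \eqref{eq:small}, the part of this mass outside $B_{3/\Gamma}$ is at most $C\Gamma^{-C}e^{-c/\sqrt\Gamma}$. By Lemma~\ref{lem:semigroup}(ii), the mass of $w^2$ on the set where some $g_j$ exceeds $\Gamma^{1/20}$ is at most $\sum_j2t_j\Gamma^{19/20}\le\Gamma^{1/20}$. This proves the bound.

Now put $X_0=1$ and
\[
X_j=X_{j-1}\exp\bigl(\theta h_*\min\{(h_j-h_*/2)^+,h_*/2\}\bigr).
\]
Then $X_J\le\Gamma^{-J\theta/40}$, with equality on $U$. Since $\sum_{i\le j}t_i^{-1/2}\le2t_j^{-1/2}$, both $|\nabla X_j|$ and $|\nabla(X_j-X_{j-1})|$ are at most $\theta h_*t_j^{-1/2}X_j$. So \eqref{eq:agmon} shows that $y=(X_j-X_{j-1})v$ satisfies
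\[
\A(y)\le(\theta^2h_*^2/t_j+C_0\Gamma)\|X_jv\|^2 .
\]
On the other hand, $y$ vanishes outside $E\cap\{g_j\le e^{-h_*^2/4}\}$. We apply Lemma~\ref{lem:semigroup}(iii) to $\eta y$, and use \eqref{eq:split} and $t_j\ge h_*^2\ge1$, to obtain
\[
\|y\|^2=\|\eta y\|^2+\|\zeta y\|^2\le\frac{Ct_j}{h_*^2}\A(y)\le C(\theta^2+\Gamma^{1/10})\|X_jv\|^2 .
\]
Here $C$ is independent of $\theta$ and $J$. Fix $\theta$ so that the right side is at most $\frac14\|X_jv\|^2$ for small $\Gamma$. Then $\|X_jv\|\le2\|X_{j-1}v\|$, and so $\|X_Jv\|\le2^J\Gamma^{-C_1}$.

Fix $J$ with $J\theta/40\ge C_1+2$, and set
\[
\chi(x)=\Gamma^{J\theta/40}X_J(x)e^{-\Gamma|x|}.
\]
For small $\Gamma$ we have $\|\chi v\|\le2^J\Gamma^2\le\Gamma$ and $|\nabla\log\chi|\le2^Jh_*\Gamma^{9/20}+\Gamma\le\Gamma^{2/5}$. Finally, $\chi\ge e^{-3}$ on $U$, and $|x|\chi\le1/\Gamma$ everywhere.
\end{proof}

The last step is a weighted, finite-difference form of Rellich's identity.

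\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\varepsilon=\Gamma^{3/4}$ and $y=\chi w$, so that $c\le\|y\|\le1$. By \eqref{eq:window} and \eqref{eq:agmon}, $\E_K(y)\le(\Gamma+\Gamma^{4/5})\|y\|^2\le\varepsilon\|y\|^2$. Since $\varepsilon^{3/2}/\Gamma=\Gamma^{1/8}$, Lemma~\ref{lem:dilate} gives
\begin{equation}
\label{eq:yy}
\int yy_\varepsilon\ge c,\qquad\int|y_\varepsilon\nabla y-y\nabla y_\varepsilon|\le4\sqrt\varepsilon .
\end{equation}
Put $\tilde\chi(x)=\chi(e^{-\varepsilon}x)$ and $\omega=\chi\tilde\chi$. Then $y_\varepsilon=\tilde\chi w_\varepsilon$ and $\omega ww_\varepsilon=yy_\varepsilon$.

We test \eqref{eq:robin} with $z=\omega w_\varepsilon=\chi y_\varepsilon\ge0$. The boundary term $\beta\int_{\partial\Omega}\psi z\,d\sigma$ is nonnegative, so
\begin{equation}
\label{eq:test1}
\int\nabla w\cdot\nabla(\omega w_\varepsilon)-\mu\int yy_\varepsilon\ge\int_\Omega(\nabla v\cdot\nabla z-\mu vz)\ge-C\Gamma .
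\end{equation}
For the last inequality we used $\|y_\varepsilon\|_{H^1}\le C$ and $\|\chi\nabla v\|\le C\|\chi v\|\le C\Gamma$, both of which follow from \eqref{eq:agmon} and Lemma~\ref{lem:weight}. Next, \eqref{eq:kato} applied to $-\psi_\varepsilon$ on $e^\varepsilon\Omega$ gives
\[
\int\nabla w_\varepsilon\cdot\nabla(\omega w)\le e^{-2\varepsilon}\mu\int yy_\varepsilon .
\]
Subtracting this from \eqref{eq:test1}, we find
\begin{equation}
\label{eq:rellich}
\mu(1-e^{-2\varepsilon})\int yy_\varepsilon\le C\Gamma+\int\nabla\log\omega\cdot\omega(w_\varepsilon\nabla w-w\nabla w_\varepsilon).
\end{equation}
Now
\[
\omega(w_\varepsilon\nabla w-w\nabla w_\varepsilon)=y_\varepsilon\nabla y-y\nabla y_\varepsilon-yy_\varepsilon\nabla\log(\chi/\tilde\chi),
\]
and both $|\nabla\log\omega|$ and $|\nabla\log(\chi/\tilde\chi)|$ are at most $2\Gamma^{2/5}$. Hence \eqref{eq:yy} and \eqref{eq:rellich} imply
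\[
c\,\Gamma^{3/4}\le C\Gamma+C\Gamma^{2/5}(\Gamma^{3/8}+\Gamma^{2/5})\le C\Gamma^{31/40}.
\]
By \eqref{eq:small}, this is impossible when $M$ is large.
\end{proof}

\section{The estimate of the overlap}
\label{sec:overlap}

Here we prove Theorem~\ref{th:overlap}, independently of Section~\ref{sec:main}. Constants in this section may depend on $A$. We write $m=m_K=e^{-V}dx$ and $\Gamma=\Gamma(K)$, and we assume that $m$ has barycentre $0$.

For probability measures we use the quadratic Wasserstein distance $W$, the relative entropy $H(\rho\,|\,m)=\int\log(d\rho/dm)\,d\rho\ge0$, and $\Ent\rho=\int\log(d\rho/dx)\,d\rho$. We need two standard facts.

The first is due to McCann \cite{mccann}. Let $T$ be the optimal map between absolutely continuous measures $\rho_0$ and $\rho_1$ of bounded support, and let $\rho_s$ be the image of $\rho_0$ under $x\mapsto x_s=(1-s)x+sT(x)$. Then $s\mapsto\Ent\rho_s$ is convex. Moreover, $\rho_0$-almost everywhere, $DT$ is symmetric and nonnegative and the densities satisfy
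\begin{equation}
\label{eq:jac}
\rho_s(x_s)\det\bigl((1-s)I+sDT(x)\bigr)=\rho_0(x).
\end{equation}
The second is the HWI inequality for log-concave measures \cite{cordero,ov}. If $G$ is a bounded convex domain, $z\in H^1_0(G)$, $\|z\|=1$ and $\rho=z^2dx$, then for every probability measure $\rho'$,
\begin{equation}
\label{eq:hwi}
H(\rho\,|\,m_G)\le H(\rho'\,|\,m_G)+2W(\rho,\rho')\,\E_G(z)^{1/2}.
\end{equation}
This extends from smooth, compactly supported $z$ to $H^1_0(G)$ by lower semicontinuity of the entropy.

We start by making the convexity of $V$ quantitative. Let $b_t(x)$ be the mean position at time $t$ of the diffusion started at $x$. Its components are the images of the coordinate functions under $P_t$, so \eqref{eq:basic} gives
\begin{equation}
\label{eq:bt}
\|b_t\|_{L^2(m)}\le e^{-\Gamma t}\sqrt{N/\Gamma}.
\end{equation}

\begin{lemma}
\label{lem:three}
For $t>0$ and $x_0,x_1\in K$,
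\[
V(x_0)+V(x_1)-2V\Bigl(\frac{x_0+x_1}2\Bigr)\ge\frac1{4t}\bigl|x_1-x_0-b_t(x_1)+b_t(x_0)\bigr|^2 .
\]
\end{lemma}

\begin{proof}
The Dirichlet heat kernel of $K$ is the free kernel multiplied by the probability that the Brownian bridge from $x$ to $\xi$ stays in $K$. The bridge is an affine function of $(x,\xi)$ plus a fixed Gaussian process, so this probability is log-concave in $(x,\xi)$ by Pr\'ekopa's theorem (see \cite{bl}). Since $\varphi_K$ is log-concave too, the eigenvalue equation takes the form
\[
\varphi_K(x)=\int_Ke^{-\Phi(x,\xi)}\,d\xi,\qquad\text{with }\ \Phi(x,\xi)-\frac{|x-\xi|^2}{4t}\ \text{ convex on }K\times K .
\]
The probability measure $\pi_x$ proportional to $e^{-\Phi(x,\xi)}d\xi$ has mean $b_t(x)$. By Jensen's inequality, every probability measure $\pi$ satisfies
\[
\tfrac12V(x)\le\int\Phi(x,\xi)\,d\pi(\xi)+\Ent\pi ,
\]
with equality for $\pi=\pi_x$. Let $(\xi_0,\xi_1)$ be an optimal coupling of $\pi_{x_0}$ and $\pi_{x_1}$. Apply the inequality at $(x_0+x_1)/2$, with $\pi$ the law of $(\xi_0+\xi_1)/2$. By the convexity of the entropy,
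\[
\tfrac12V\Bigl(\frac{x_0+x_1}2\Bigr)\le\tfrac14\bigl(V(x_0)+V(x_1)\bigr)-\frac1{16t}\,\mathbb E\,|x_1-x_0-\xi_1+\xi_0|^2 .
\]
One more use of Jensen's inequality completes the proof.
\end{proof}

The point of the next estimate is that the coefficient of $L$ can be made as small as we wish.

\begin{lemma}
\label{lem:transport}
If $\rho\le e^Lm$ is a probability measure, then for every integer $J\ge1$,
\[
\sqrt\Gamma\,W(\rho,m)\le\frac{4L}{\sqrt J}+2^{J+2}\log N .
\]
\end{lemma}

\begin{proof}
Let $W=W(\rho,m)$ and $\Lambda=\max\{L,2^J\log N\}$. We may assume that $\sqrt\Gamma\,W\ge2^{J+1}$. Interpolate from $\rho_0=m$ to $\rho_1=\rho$. By \eqref{eq:jac} and the convexity of $V$ and of $-\log\det$, the quantity $\log(d\rho_s/dm)(x_s)$ is convex in $s$. Hence $\rho_s\le e^{s\Lambda}m$.

Put $h(s)=H(\rho_s\,|\,m)=\Ent\rho_s+\int V\,d\rho_s$. Let $s=2^{-j}$ with $1\le j\le J$, and let $t=2s\Lambda/\Gamma$. Since $s\Lambda\ge\log N$, \eqref{eq:bt} shows that $b_t$ has norm at most $\Gamma^{-1/2}$ in both $L^2(m)$ and $L^2(\rho_{2s})$. Apply Lemma~\ref{lem:three} to the points $x$ and $x_{2s}$, and integrate with respect to $m$. As $\Ent\rho_s$ is convex and $h(0)=0$, we get
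\[
h(2s)-2h(s)\ge\frac{(2sW-2\Gamma^{-1/2})^2}{4t}\ge\frac{s^2W^2}{4t}=\frac{s\Gamma W^2}{8\Lambda}.
\]
Divide by $2s$ and sum over $j$. The left side telescopes and $h\ge0$, so $\Lambda\ge h(1)\ge J\Gamma W^2/(16\Lambda)$. Thus $\sqrt\Gamma\,W\le4\Lambda/\sqrt J$.
\end{proof}

\begin{lemma}
\label{lem:trunc}
There is $C=C(A)$ such that, if $0\le y\in H^1_0(K)$, $\|y\|=1$ and $\E_K(y)\le A\Gamma$, then
\[
\int_{\{y\le N^C\varphi_K\}}y^2\ge\frac12 .
\]
\end{lemma}

\begin{proof}
Let $f=y/\varphi_K$. For integers $k\ge0$ set $f_k=\min\{(f-2^k)^+,2^k\}$ and
\[
a_k=4^km\{f>2^k\},\qquad n_k=\int f_k^2\,dm,\qquad e_k=\frac1\Gamma\int|\nabla f_k|^2\,dm .
\]
Then $\sum_k(a_k+e_k)\le2+A\le3A$. Suppose that $k_0\ge0$ satisfies $\int_{\{f>2^{k_0+1}\}}f^2\,dm\ge1/2$. It suffices to show that $k_0\le C\log N$.

As $n_k\ge4^km\{f>2^{k+1}\}$, we have $\sum_{k\ge k_0}n_k\ge1/32$. So for some $k\ge k_0$ we have $n_k>0$ and $a_k+e_k\le A'n_k$, where $A'=100A$. Let $\rho=n_k^{-1}f_k^2m$ and $L=-\log m\{f>2^k\}$. Chebyshev's inequality gives $L\ge k\log4$. Since $\rho$ is carried by $\{f>2^k\}$, we have $H(\rho\,|\,m)\ge L$. Also $d\rho/dm\le4^k/n_k\le A'e^L$. By \eqref{eq:hwi} with $\rho'=m$, and Lemma~\ref{lem:transport},
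\[
L\le2\sqrt{A'\Gamma}\,W(\rho,m)\le2\sqrt{A'}\Bigl(\frac{4(L+\log A')}{\sqrt J}+2^{J+2}\log N\Bigr).
\]
Taking $J=\lceil256A'\rceil$ gives $L\le C\log N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:overlap}]
Assume $\|y\|=1$. Both $\E_K(y)$ and $\E_K(\varphi_\Omega)$ are at most $A\Gamma$, so Lemma~\ref{lem:trunc} applies to $y$ and to $\varphi_\Omega$. Let $n_*=N^C$ be the number appearing there.

The function $z=\min\{y,n_*\varphi_K\}$ belongs to $H^1_0(\Omega)$, with $\|z\|^2\ge1/2$ and $\E_\Omega(z)\le\E_K(z)\le A\Gamma$. Let $\rho=\|z\|^{-2}z^2dx$, and let $\rho'$ be $m_\Omega$ conditioned on $\{\varphi_\Omega\le n_*\varphi_K\}$. Then $H(\rho'\,|\,m_\Omega)\le\log2$, and both $\rho$ and $\rho'$ are at most $2n_*^2m$. Lemma~\ref{lem:transport} with $J=1$ and the triangle inequality give $\sqrt\Gamma\,W(\rho,\rho')\le C\log N$. Hence \eqref{eq:hwi}, now with $G=\Omega$, yields $H(\rho\,|\,m_\Omega)\le C\log N$. By Jensen's inequality,
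\[
\int y\varphi_\Omega\ge\|z\|\int\Bigl(\frac{d\rho}{dm_\Omega}\Bigr)^{-1/2}d\rho\ge\|z\|\,e^{-H(\rho\,|\,m_\Omega)/2}\ge N^{-C}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{th:robin}}
\label{sec:robin}

The upper bounds for $\mu_2$ are obtained by restricting Dirichlet test functions from a larger domain. We must show that the energy discarded outside $\Omega$ pays for the boundary term.

\begin{lemma}
\label{lem:shell}
Let $k>0$, and let $\xi:\mathbb S^{N-1}\to(0,\pi/(2k))$ be continuous. Suppose that $y\in C_c^\infty(\R^N)$ vanishes at $x+t\nu$ whenever $x\in\partial\Omega$, $\nu$ is an outer unit normal at $x$, and $t\ge\xi(\nu)$. Then
\[
\int_{\R^N\setminus\Omega}(|\nabla y|^2-k^2y^2)\ge\int_{\partial\Omega}k\cot(k\xi(\nu))\,y^2\,d\sigma .
\]
\end{lemma}

\begin{proof}
By the local Steiner formula \cite[Section~4.2]{schneider}, Lebesgue measure outside $\Omega$ is the image under $(x,\nu,t)\mapsto x+t\nu$ of $\sum_{j=0}^{N-1}t^j\,dt\,d\Theta_j(x,\nu)$. Here the $\Theta_j$ are nonnegative measures, indexed so that $\Theta_0$ is surface measure. On a fixed ray put $g(t)=y(x+t\nu)$ and $F(t)=k\cot(k(\xi-t))>0$. Since $F'=k^2+F^2$,
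\[
g'^2-k^2g^2=(g'+Fg)^2-(Fg^2)' .
\]
So $\int_0^\xi(g'^2-k^2g^2)t^j\,dt$ is at least $F(0)g(0)^2$ if $j=0$, and is nonnegative if $j\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:robin}(i)]
Consider any sequence of convex domains, of varying dimension, with $\lambda_1=1$ and $R\to\infty$. We omit the index. By monotonicity in $\beta$, it is enough to show that $\mu_2(\Omega,21/20)<1$ along a subsequence. Let $m=m_\Omega$ have barycentre $0$.

\emph{Step 1: test functions.} We find a two-dimensional subspace of $H^1_0(\Omega\cap B_{\rho_0})$ on which $\E_\Omega(y)\le\gamma\|y\|^2$, for suitable $\rho_0$ and $\gamma>0$.

Suppose first that, for some fixed $\eta\in(0,1/10)$, we have $m\{|x|>(1+3\eta)R\}\ge2\eta$ along a subsequence. By Chebyshev's inequality, the sets $\{|x|\le(1+\eta)R\}$ and $\{(1+3\eta)R\le|x|\le R/\sqrt\eta\}$ then have measure bounded away from zero. Multiplying $\varphi_\Omega$ by disjointly supported radial cut-offs of these sets, we get $\rho_0=O(R)$ and $\gamma=O(R^{-2})$.

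Otherwise we can let $\eta\to0$ so slowly that $m\{|x|>(1+\eta)R\}\to0$ and $\eta^2R\to\infty$. Let $\rho_0=(1+2\eta)R$. Choose $\zeta$ equal to $1$ on $B_{(1+\eta)R}$ and to $0$ outside $B_{\rho_0}$, with $0\le\zeta\le1$ and $|\nabla\zeta|\le1/(\eta R)$. Choose $i$ with $\int x_i^2\,dm\ge R^2/N$, and take the functions $\varphi_\Omega\zeta g$ with $g\in\operatorname{span}\{1,x_i\}$. Since $m$ is log-concave, affine functions satisfy $\int g^4\,dm\le C(\int g^2\,dm)^2$ \cite{borell}. Therefore $\int\zeta^2g^2\,dm\ge(1-o(1))\int g^2\,dm$, and we may take
\[
\gamma=(1+o(1))\Bigl(\frac{\sqrt N}R+\frac1{\eta R}\Bigr)^2 .
\]
By \eqref{eq:basic} we may assume that $N/(2R)\to\theta\in[0,1]$. Then $\gamma\rho_0\to2\theta$.

In either case let $\varepsilon=\gamma/2\to0$ and $\rho=e^\varepsilon\rho_0$, and dilate by $e^\varepsilon$. We obtain a two-dimensional subspace of $H^1_0(e^\varepsilon\Omega\cap B_\rho)$ on which $\|\nabla y\|^2-\|y\|^2$ is negative definite. Moreover, either $\varepsilon\rho\to0$, or
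\begin{equation}
\label{eq:theta}
\varepsilon\rho\to\theta\quad\text{and}\quad N/(2\rho)\to\theta\qquad\text{for some }\theta\in(0,1].
\end{equation}
By the minimax principle, it remains to prove that eventually
\begin{equation}
\label{eq:exterior}
\int_{\R^N\setminus\Omega}(|\nabla y|^2-y^2)\ge\frac{21}{20}\int_{\partial\Omega}y^2\,d\sigma\qquad\bigl(y\in C_c^\infty(e^\varepsilon\Omega\cap B_\rho)\bigr).
\end{equation}

\emph{Step 2: the exterior energy.} Let $p$ be the support function of $\Omega$. Lemma~\ref{lem:shell} applies with $k=1.01$ and $\xi(\nu)=(e^\varepsilon-1)\min\{p(\nu),\rho\}\le1+o(1)$. It gives
\begin{equation}
\label{eq:normal}
\int_{\R^N\setminus\Omega}|\nabla y|^2\ge k^2\int_{\R^N\setminus\Omega}y^2+\int_{\partial\Omega}k\cot(k\xi)\,y^2\,d\sigma .
\end{equation}
If $\varepsilon\rho\to0$, then $\xi\to0$ uniformly and \eqref{eq:exterior} follows.

Now assume \eqref{eq:theta}. Let $\tau$ be the logarithm of the gauge function of $\Omega$, so that $x\cdot\nabla\tau=1$. On the support of $y$ outside $\Omega$ we have $0\le\tau<\varepsilon$ and $|x|<\rho$. There the vector field
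\[
X=\frac1{2\rho^2}\Bigl(N+\frac1{\varepsilon-\tau}\Bigr)x
\]
satisfies
\[
\dv X-|X|^2\ge\frac{N^2+(\varepsilon-\tau)^{-2}}{4\rho^2}\ge\theta^2+\frac1{4\theta^2}-o(1)\ge1-o(1).
\]
On $\partial\Omega$ we have $X\cdot\nu=(1+\frac1{2\theta^2}+o(1))\,\varepsilon p(\nu)\ge(\frac32-o(1))\xi$. Expanding $\int_{\R^N\setminus\Omega}|\nabla y+yX|^2\ge0$ and integrating by parts, we get
\begin{equation}
\label{eq:radial}
\int_{\R^N\setminus\Omega}|\nabla y|^2\ge(1-o(1))\int_{\R^N\setminus\Omega}y^2+\bigl(\tfrac32-o(1)\bigr)\int_{\partial\Omega}\xi y^2\,d\sigma .
\end{equation}
Add one third of \eqref{eq:normal} to two thirds of \eqref{eq:radial}. The coefficient of the volume term is eventually greater than $1$. With $z=k\xi$, the coefficient of the boundary term is at least $(1-o(1))k^{-1}(z+\frac13\cot z)$. The minimum of $z+\frac13\cot z$ on $(0,\pi/2)$ is $\arcsin(1/\sqrt3)+\sqrt2/3>1.08$. Since $1.08/1.01>21/20$, this proves \eqref{eq:exterior}.
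\end{proof}

It was essential to reach a number greater than $1$ in part (i), because the next argument needs the parameter to exceed the square root of the eigenvalue by a fixed factor.

\begin{proposition}
\label{prop:flow}
There is an absolute constant $C_2\ge1$ such that, if $G$ is a bounded convex domain, $\alpha\ge1.01$ and $\mu_1(G,\alpha)<1$, then
\[
\mu_1(G,\alpha)\ge\lambda_1(G_{C_2/\alpha}).
\]
\end{proposition}

\begin{proof}
Under Hausdorff convergence of convex domains, $\lambda_1$ is continuous and the surface measures converge weakly. Using smooth test functions, we see that Robin eigenvalues are upper semicontinuous. We may therefore assume that $G$ is smooth.

Let $u>0$ be the normalised eigenfunction for $\mu=\mu_1(G,\alpha)$. Denote by $\mathrm{II}\ge0$ the second fundamental form of $\partial G$, by $\kappa$ its trace, and by a subscript $T$ tangential quantities. Set
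\[
B=\int_{\partial G}u^2\,d\sigma,\qquad\Pi=\int_{\partial G}\bigl((\mu+\alpha^2-\alpha\kappa)u^2-|\nabla_Tu|^2\bigr)\,d\sigma .
\]
The derivative of $\mu_1(G_t,\alpha)$ at $t=0$ is $-\Pi$, by Hadamard's formula (see \cite{bw}), and the derivative in $\alpha$ is $B$. We claim that
\begin{equation}
\label{eq:pressure}
\alpha^2B\le C_2\Pi .
\end{equation}

Let $a=\nabla\log u$ and $S=D^2\log u$. Differentiating $\operatorname{tr}S=-\mu-|a|^2$ gives the Bochner identity $\dv(u^2Sa)=u^2|S|^2$. On $\partial G$ we have $a=a_T-\alpha\nu$. Tangential differentiation of $a\cdot\nu=-\alpha$ gives $S(a_T,\nu)=-\mathrm{II}(a_T,a_T)\le0$, and the equation for $u$ gives $-S(\nu,\nu)=\mu+\alpha^2-\alpha\kappa+\Delta_Tu/u$. By the divergence theorem,
\begin{equation}
\label{eq:bochner}
\int_Gu^2|S|^2\le\alpha\Pi .
\end{equation}
Next let $g$ equal $0$ on $[0,(1+\alpha)/2]$ and $1$ on $[\alpha,\infty)$, and be linear in between. With $g$ and $g'$ evaluated at $|a|$, and using $\mu<1$ and $\alpha\ge1.01$, we have
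\[
\dv(u^2g^2a)\ge u^2\bigl(g^2(|a|^2-1)-2gg'|a||S|\bigr)\ge-C\alpha^{-2}u^2|S|^2 .
\]
The last step completes the square, using $g'\le C/\alpha$ and the fact that $|a|^2\le C(|a|^2-1)$ where $g>0$. On $\partial G$ we have $|a|\ge\alpha$, so $g=1$. Integration gives $\alpha B\le C\alpha^{-2}\int_Gu^2|S|^2$. With \eqref{eq:bochner}, this proves \eqref{eq:pressure}.

For $0\le t<t_*=C_2/\alpha$, let $\alpha(t)=(1/\alpha-t/C_2)^{-1}$, so that $\alpha'(t)=\alpha(t)^2/C_2$. By \eqref{eq:pressure} on $G_t$, the derivative of $\mu_1(G_t,\alpha(t))$ is nonpositive as long as this eigenvalue is below $1$. Hence it is nonincreasing on $[0,t_*)$. Since $\alpha(t)\to\infty$ as $t\to t_*$, we get $\mu_1(G,\alpha)\ge\mu_1(G_{t_*},\alpha_1)$ for every finite $\alpha_1$. Now let $\alpha_1\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:robin}(ii)]
Apply Lemma~\ref{lem:shell} with $k^2=\lambda_2(K)\le3$ and $\xi=1/(2\beta)$. Since $k\xi<1$, we have $k\cot(k\xi)\ge1/(2\xi)=\beta$. By density, $q_\beta(y)\le k^2\int_\Omega y^2$ on the span of the first two Dirichlet eigenfunctions of $K$. These are analytic, so their restrictions to $\Omega$ are independent. Thus $\mu_2(\Omega,\beta)\le\lambda_2(K)$.

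To prove \eqref{eq:coercive}, we may assume that $y$ is smooth on $\overline\Omega$. The convex set $G=\{d>s\}$ is nonempty, as $r(\Omega)\ge1/2$. Let $F(t)=\beta-3\beta^2t$ and $\alpha=F(s)=0.97\beta\ge1.01$. On $\{d<s\}$, with $F$ evaluated at $d$,
\[
|\nabla y|^2\ge\nabla d\cdot\nabla(Fy^2)-(F'+F^2)y^2\ge\nabla d\cdot\nabla(Fy^2)+2\beta^2y^2 .
\]
Since $d$ is concave, $\int\nabla d\cdot\nabla z\ge0$ for all Lipschitz $z\ge0$ with compact support in $\Omega$. Take $z=\vartheta(d)Fy^2$ and let $\vartheta$ increase to $1_{(0,s)}$. The coarea formula gives
\[
\int_{\{d<s\}}\nabla d\cdot\nabla(Fy^2)\ge\alpha\int_{\partial G}y^2\,d\sigma-\beta\int_{\partial\Omega}y^2\,d\sigma .
\]
It follows that
\[
q_\beta(y)\ge(1+\beta^2)\int_{\{d<s\}}y^2+\mu_1(G,\alpha)\int_Gy^2 .
\]
If $\mu_1(G,\alpha)\ge1$ we are done. Otherwise Proposition~\ref{prop:flow}, the inclusion $G\subset\Omega$ and the convexity of $t\mapsto\lambda_1(\Omega_t)$ give
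\[
\mu_1(G,\alpha)\ge\lambda_1(\Omega_{C_2/\alpha})\ge1-\frac{2\beta C_2}{\alpha}\,\delta\ge1-C\delta.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{th:compact}}
\label{sec:compact}

We need a slightly stronger form of Sun's theorem, in which the nodal set is allowed to touch the boundary. The argument is his, with an additional cut-off. Constants in the following proof depend on $\Omega$ and $u$.

\begin{lemma}
\label{lem:dirichlet}
Let $u$ be an eigenfunction for $\lambda_2(\Omega)$ on a bounded convex domain. Then $\partial_\nu u$ takes both signs on $\partial\Omega$.
\end{lemma}

\begin{proof}
Recall that $u\in H^2(\Omega)$ \cite[Theorem~3.2.1.2]{grisvard}. Suppose that $\partial_\nu u\le0$ almost everywhere. Let $w=u^-\ne0$, $a_i=\partial_i\log\varphi_\Omega$ and $Q(y,z)=\int(\nabla y\cdot\nabla z-\lambda_2yz)$. By \cite[Proposition~3.3]{sun}, the functions $y_i=\partial_iu-a_iu$ belong to $H^1_0(\Omega)$ and satisfy $\sum_iQ(y_i,y_i)<0$.

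Place the origin in $\Omega$. For almost every $x\in\partial\Omega$, the function $t\mapsto u((1-t)x)$ vanishes at $0$ and has nonnegative derivative there. Taylor's formula gives
\[
w((1-t)x)^2\le Ct^3\int_0^{1/2}|D^2u((1-\tau)x)|^2\,d\tau\qquad(0<t<\tfrac12).
\]
So $\int_{\{d<2\delta\}}w^2=O(\delta^4)$ as $\delta\to0$. Let $\zeta=\min\{(d/\delta-1)^+,1\}$. Since $u$ and $\partial_iu$ solve the eigenvalue equation in $\Omega$,
\[
Q(y_i,\zeta w)=-\int\nabla a_i\cdot\bigl(u\nabla(\zeta w)-\zeta w\nabla u\bigr)=\int w^2\,\nabla a_i\cdot\nabla\zeta .
\]
Harnack's inequality and interior estimates give $|\nabla a_i|\le Cd^{-2}$, so the right side is $O(\delta)$. As $\zeta w\to w$ in $H^1_0(\Omega)$, we conclude that $Q(y_i,w)=0$. Also $Q(w,w)=0$. We may therefore subtract a multiple of $w$ from $y_i$ to make it orthogonal to $\varphi_\Omega$, without changing $Q(y_i,y_i)$. Hence $Q(y_i,y_i)\ge0$ for each $i$, a contradiction.
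\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:compact}]
Normalise $\lambda_1(\Omega)=1$. By Theorem~\ref{th:main} and \eqref{eq:basic}, any counterexample satisfies $1\le2r(\Omega)\le\diam\Omega\le\sqrt M$ and $N\le2\sqrt M$. It remains to show that $\beta$ lies in a fixed compact subset of $(0,\infty)$.

If not, Blaschke's selection theorem provides counterexamples $(\Omega_j,\beta_j,\psi_j)$ in a fixed dimension, such that $\Omega_j$ converges to a bounded convex domain $\Omega$ and either $\beta_j^+\to0$ or $\beta_j\to\infty$. We take $\|\psi_j\|=1$ and $\psi_j\ge0$ on $\partial\Omega_j$. As in Section~\ref{sec:main}, $\mu_2(\Omega_j,\beta_j)>1$. If $\beta_j^+\to0$, upper semicontinuity gives $\mu_2(\Omega,0)\ge1=\lambda_1(\Omega)$, contrary to \cite{filonov}.

Suppose that $\beta_j\to\infty$. Since $\mu_2(\Omega_j,\beta_j)\le\lambda_2(\Omega_j)\le3$, the $\psi_j$ are bounded in $H^1(\Omega_j)$ and their traces tend to zero in $L^2$. The domains are uniformly Lipschitz. So along a subsequence the zero extensions converge in $L^2(\R^N)$ to some $u\in H^1_0(\Omega)$, and $1_{\Omega_j}\nabla\psi_j\rightharpoonup\nabla u$. The limit is a normalised Dirichlet eigenfunction with eigenvalue at most $\lambda_2(\Omega)$. In the same way the positive first Robin eigenfunctions converge to $\varphi_\Omega$. Hence $u$ is orthogonal to $\varphi_\Omega$, and its eigenvalue is $\lambda_2(\Omega)$. For smooth $z\ge0$,
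\[
\int_{\partial\Omega}z\,\partial_\nu u\,d\sigma=\int_\Omega(\nabla u\cdot\nabla z-\lambda_2uz)=-\lim_{j\to\infty}\beta_j\int_{\partial\Omega_j}\psi_jz\,d\sigma\le0 .
\]
This contradicts Lemma~\ref{lem:dirichlet}.
\end{proof}

\end{document}
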